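# A short proof of Kuhn's strong realization conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaudens and Schwartz proved that if the mod $p$ cohomology of a space $X$ lies in a finite stage of the Krull filtration of unstable modules, then it is locally finite. We give a direct proof, for every prime and every space. The evaluation map $B\mathbb Z/p\times X^{B\mathbb Z/p}\to X$ factors through the realization of a simplicial space $[k]\mapsto X^{B(\mathbb Z/p)^k}$. The skeletal filtration of this realization shows that $H^*X\in\mathcal U_n$ implies $H^*X\in\mathcal U_{n-1}$ for $n\ge1$.

## 1. Introduction

Fix a prime $p$ and write $H^*$ for mod $p$ cohomology. Let $\mathcal U$ be the category of unstable modules over the Steenrod algebra, and let $\mathcal U_0\subset\mathcal U_1\subset\cdots$ be its Krull filtration. The objects of $\mathcal U_0$ are the locally finite modules. The following statement is Kuhn's strong realization conjecture [K1].

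**Theorem 1** (Gaudens–Schwartz [GS]). *Let $X$ be any space. If $H^*X\in\mathcal U_n$ for some $n$, then $H^*X$ is locally finite.*

Every finitely generated unstable module lies in some $\mathcal U_n$. So the theorem implies that if $H^*X$ is finitely generated over the Steenrod algebra, then it is finite.

### Previous proofs

Kuhn [K1] obtained special cases under hypotheses on the Bockstein, using the Hopf invariant one theorem. Schwartz [S2] treated the finitely generated case with the Eilenberg–Moore spectral sequence, but the argument had a gap at odd primes. Kuhn [K2] gave another proof of that case for $p=2$. Schwartz [S3] proved Theorem 1 for $p=2$ under finiteness hypotheses, which Dehon and Gaudens [DG] removed.

The first proof for all primes is in [GS]. The simplest proof I know in the literature is its streamlined form, due to Nguyen, Gaudens, Powell and Schwartz [NGPS]. They also prove extensions of the theorem that are not considered here. In addition to Lannes' theory, their proof has the following steps.

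1. Use Kuhn's reduction, the nilpotent filtration and the structure of reduced modules in $\mathcal U_1$ to put a counterexample $X$ in a special form.
2. Pass to $\Omega\Sigma X$ and apply the Bott–Samelson theorem.
3. Estimate the connectivity of the pointed mapping spaces from $(B\mathbb Z/p)^{\wedge k}$ to $\Omega\Sigma X$.
4. Realize a certain algebraic morphism by a map $\Sigma^sB\mathbb Z/p\to\Omega\Sigma X$.
5. Extend this map over $\Sigma^{s-1}K(\mathbb Z/p,2)$ by obstruction theory.
6. Obtain a contradiction by showing that $H^*K(\mathbb Z/p,2)$ is reduced.

To remove the finiteness hypotheses, these steps must then be carried out for profinite spaces, with profinite homotopy groups and a profinite Hurewicz theorem [GS].

### What is new

The proof below uses none of these steps. It rests on the following constraint on the cohomology of an arbitrary space, which appears to be new. Here $\bar T$ is Lannes' reduced $T$-functor.

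**Theorem 2.** *Let $X$ be any space and let $M=H^*X$. There are submodules $M=M_0\supset M_1\supset M_2\supset\cdots$ such that*

- *$M_{k-1}/M_k$ is a subquotient of $\Sigma^k\bar T^kM$ for every $k\ge1$, and*
- *$\bigcap_k M_k$ is locally finite.*

We write down a filtered space $Y$ and two maps $a,b:Y\to X$. The submodule $M_k$ consists of the classes on which $a^*$ and $b^*$ agree over the $k$-th stage of $Y$. This is done first for $p$-finite $X$. The argument involves only cohomology, so the general case follows by taking a filtered colimit of exact sequences.

## 2. Standard facts

Spaces are simplicial sets; a topological space is replaced by its singular complex. The $m$-simplices of the mapping space $X^A$ are the maps $A\times\Delta^m\to X$. For a finite-dimensional $\mathbb F_p$-vector space $V$, let $BV$ be its nerve, so that $(BV)_k=V^k$. Put
$$B=B\mathbb F_p,\qquad H=H^*B=\mathbb F_p\oplus\bar H,$$
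where $\bar H$ is the reduced cohomology.

The functors $T_V$, $T$ and $\bar T$ on $\mathcal U$ are left adjoint to tensoring with $H^*BV$, $H$ and $\bar H$ respectively. They preserve colimits, and $TM=M\oplus\bar TM$. The evaluation map $\mathrm{ev}:BV\times X^{BV}\to X$ induces $H^*X\to H^*BV\otimes H^*(X^{BV})$. Its adjoint
$$\lambda:T_VH^*X\longrightarrow H^*(X^{BV})$$
is natural in $V$ and $X$.

A Kan complex is *$p$-finite* if it has finitely many components, and each component has finitely many nontrivial homotopy groups, all of them finite $p$-groups.

We use four general results, which also underlie the proof in [GS].

**(A)** The functor $\bar T$ is exact and commutes with suspension [L; S1].

**(B)** $M\in\mathcal U_n$ if and only if $\bar T^{n+1}M=0$ [S1, Theorem 6.2.4; K3, Theorem 1.1].

**(C)** If $X$ is $p$-finite, then $\lambda$ is an isomorphism for every $V$. This is Lannes' comparison theorem [L; DS; M1; M2].

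**(D)** For every space $X$ there is a cofiltered diagram $(X_\alpha)$ of $p$-finite spaces, its pro-$p$-completion, with $\operatorname{colim}_\alpha H^*X_\alpha\cong H^*X$ in $\mathcal U$ [M2; DG, §§2.3–2.4].

We also use the skeletal filtration of a simplicial space [GJ, Chapter IV, §1]. Let $Z_\bullet$ be a simplicial object in simplicial sets. Its realization $Y$ is the diagonal, $Y_k=(Z_k)_k$. There is a natural filtration
$$Z_0=Y^{(0)}\subset Y^{(1)}\subset\cdots\subset Y$$
in which $Y^{(k)}$ contains all simplices of $Y$ of dimension at most $k$. For $k\ge 1$,
$$Y^{(k)}/Y^{(k-1)}\cong(\Delta^k/\partial\Delta^k)\wedge(Z_k/D_k),\tag{1}$$
where $D_k$ is the union of the images of the $k$ degeneracies $Z_{k-1}\to Z_k$.

## 3. The construction

For $M\in\mathcal U$, let $\eta:M\to H\otimes TM$ be the unit of the adjunction. Let
$$\bar\eta:M\longrightarrow\bar H\otimes TM$$
be its component in $\bar H\otimes TM$. Thus $\bar\eta$ is adjoint to the inclusion $\bar TM\subset TM$.

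**Proposition 3.** *Let $X$ be any space and let $M=H^*X$. There is a tower $\cdots\to N_2\to N_1\to N_0$ in $\mathcal U$, with compatible morphisms $\delta_k:M\to N_k$, such that:*

1. *$\delta_0=0$;*
2. *if $x\in M$ has degree at most $k$ and $\delta_kx=0$, then $\bar\eta x=0$;*
3. *for each $k\ge1$ there is an exact sequence $\Sigma^k\bar T^kM\to N_k\to N_{k-1}$.*

*Proof.* In Steps 1–3 we assume that $X$ is $p$-finite, and we use (C) to identify $H^*(X^{BV})$ with $T_VM$.

**Step 1: a space with two maps to $X$.** Put $W^k=\mathbb F_p^k$, so that
$$(BV)_k=\operatorname{Hom}(W^k,V).$$
The simplicial operators of $BV$ are natural in $V$. By Yoneda's lemma, each order-preserving map $\theta:[l]\to[k]$ therefore determines a linear map $\theta_*:W^l\to W^k$ such that $\theta^*\sigma=\sigma\theta_*$ for all $\sigma\in(BV)_k$. This makes $W^\bullet$ a cosimplicial vector space. The degeneracies of $BV$ insert a zero, so the $k$ codegeneracies $W^k\to W^{k-1}$ are the maps that delete one coordinate.

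Let $Y$ be the realization of the simplicial space
$$Z_k=X^{BW^k}.$$
Explicitly, a $k$-simplex of $Y$ is a map $f:BW^k\times\Delta^k\to X$, and $\theta^*f=f\circ(B\theta_*\times\theta)$.

Let $\iota_k\in(BW^k)_k$ be the identity of $W^k$, and let $\tau_k$ be the nondegenerate $k$-simplex of $\Delta^k$. Define $a,b:Y\to X$ on $k$-simplices by
$$a(f)=f(\iota_k,\tau_k),\qquad b(f)=f(0,\tau_k).$$
Since $(B\theta_*)(\iota_l)=\theta_*=\theta^*\iota_k$, we have
$$a(\theta^*f)=f(\theta^*\iota_k,\theta^*\tau_k)=\theta^*a(f).$$
So $a$ is a simplicial map. The same computation with $0$ in place of $\iota_k$ applies to $b$.

Put $N_k=H^*Y^{(k)}$, and let $\delta_k$ be the composite
$$M\xrightarrow{\ a^*-b^*\ }H^*Y\longrightarrow H^*Y^{(k)}.$$
The simplices of $Y^{(0)}=Z_0=X$ are the maps $f$ that do not depend on their first variable. Hence $a=b$ on $Y^{(0)}$, which proves property 1.

**Step 2: evaluation factors through $Y$.** A $k$-simplex of $B\times X^B$ is a pair consisting of a linear map $\sigma:W^k\to\mathbb F_p$ and a map $g:B\times\Delta^k\to X$. Define
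$$j:B\times X^B\longrightarrow Y,\qquad j(\sigma,g)=g\circ(B\sigma\times\mathrm{id}).$$
This map is simplicial, because $\theta^*j(\sigma,g)$ and $j(\theta^*\sigma,\theta^*g)$ both equal $g\circ(B(\sigma\theta_*)\times\theta)$. From the definitions,
$$aj(\sigma,g)=g(\sigma,\tau_k)=\mathrm{ev}(\sigma,g),\qquad bj(\sigma,g)=g(0,\tau_k)=\mathrm{ev}(0,g).$$
Thus $(aj)^*=\eta$, and $(bj)^*$ is the component of $\eta$ in $\mathbb F_p\otimes TM$. Subtracting gives
$$j^*(a^*-b^*)=\bar\eta.\tag{2}$$
The restriction $H^*Y\to H^*Y^{(k)}$ is injective in degrees at most $k$, since $Y^{(k)}$ contains all simplices of dimension at most $k$. So (2) proves property 2.

**Step 3: the layers of $Y$.** For $1\le i\le k$, the endomorphism of $W^k$ that sets the $i$-th coordinate to zero induces an idempotent self-map $\epsilon_i$ of $Z_k$. These idempotents commute. By the description of the codegeneracies, $D_k=\bigcup_i\operatorname{im}\epsilon_i$.

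A cochain $c$ on $Z_k$ therefore vanishes on $D_k$ if and only if $\epsilon_i^*c=0$ for every $i$. In other words, $C^*(Z_k,D_k)$ is the direct summand of $C^*Z_k$ given by the image of the idempotent
$$\pi=(1-\epsilon_1^*)\cdots(1-\epsilon_k^*).$$
Hence $H^*(Z_k,D_k)$ maps isomorphically onto $\pi H^*Z_k=\pi T_{W^k}M$.

Under the adjunction, $\pi$ corresponds to the projection of $H^*BW^k=H^{\otimes k}$ onto $\bar H^{\otimes k}$. So $\pi T_{W^k}$ is left adjoint to tensoring with $\bar H^{\otimes k}$; that is, $\pi T_{W^k}\cong\bar T^k$. By (1),
$$H^*(Y^{(k)},Y^{(k-1)})\cong\Sigma^k\bar T^kM$$
as unstable modules. The exact sequence of the pair $(Y^{(k)},Y^{(k-1)})$ proves property 3.

**Step 4: arbitrary spaces.** The tower, the maps $\delta_k$ and the exact sequences just constructed are natural in the $p$-finite space $X$. For an arbitrary $X$, choose $(X_\alpha)$ as in (D) and put
$$N_k=\operatorname{colim}_\alpha N_k(X_\alpha),\qquad\delta_k=\operatorname{colim}_\alpha\delta_k(X_\alpha).$$
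Property 1 is clear. Property 3 holds because filtered colimits are exact and commute with $\Sigma^k\bar T^k$.

For property 2, let $x$ have degree at most $k$ and satisfy $\delta_kx=0$. As the colimit is filtered, $x$ is the image of some $x_\alpha\in H^*X_\alpha$ with $\delta_kx_\alpha=0$. Then $\bar\eta x_\alpha=0$ by Step 2, and $\bar\eta x=0$ by naturality of $\bar\eta$. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** Put $M_k=\ker\delta_k$. These submodules decrease with $k$, and $M_0=M$ by property 1. The map $\delta_k$ embeds $M_{k-1}/M_k$ in $\ker(N_k\to N_{k-1})$, which is a quotient of $\Sigma^k\bar T^kM$ by property 3.

Let $K=\bigcap_kM_k$. By property 2, $\bar\eta$ vanishes on $K$. By adjunction, the composite $\bar TK\to\bar TM\subset TM$ is zero. It is also injective, because $\bar T$ is exact. So $\bar TK=0$, and $K$ is locally finite by (B). ∎

**Proof of Theorem 1.** Suppose that $M=H^*X$ lies in $\mathcal U_n$ with $n\ge1$. By (B), $\bar T^kM=0$ for $k>n$. The filtration of Theorem 2 is therefore constant from $M_n$ onwards. So $M_n=\bigcap_kM_k$ is locally finite, and $\bar T^nM_n=0$.

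For $1\le k\le n$, (A) gives
$$\bar T^n(\Sigma^k\bar T^kM)\cong\Sigma^k\bar T^{n+k}M=0,$$
and hence $\bar T^n(M_{k-1}/M_k)=0$. The exact functor $\bar T^n$ thus kills every layer of the finite filtration
$$M=M_0\supset M_1\supset\cdots\supset M_n\supset0.$$
So $\bar T^nM=0$, which means that $M\in\mathcal U_{n-1}$. By descending induction, $M\in\mathcal U_0$. ∎

## 5. Relation to earlier ideas

The idea of using $X^B$ to realize $\bar T$, and so lower the Krull filtration, is due to Kuhn [K1]. The fact that $\ker\bar\eta$ is locally finite is standard; see [K3].

Gaudens and Schwartz [GS], in an argument they compare to Miller's work on the Sullivan conjecture, use a bar-type filtration of $K(\mathbb Z/p,2)$. This corresponds to a *simplicial* structure on the spaces $B^k$. Mapping out of it gives a homotopy limit of mapping spaces, which they study through homotopy groups and obstruction theory.

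Here the same spaces $B^k=BW^k$ carry a *cosimplicial* structure. The mapping spaces then assemble into a homotopy colimit $Y$, and the cohomology of its layers is given directly by Lannes' theorem. This change of variance is what makes the six steps listed in the introduction unnecessary.
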